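\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KL}{\mathrm{D}_{\mathrm{KL}}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Dc}{\Delta_{\mathrm{col}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{The Worst-Case Error of Variational Inference\\ for Latent Variable Models in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how large the Kullback--Leibler error of mean-field variational inference can be. For latent Dirichlet allocation with $K$ topics and a symmetric Dirichlet prior with parameter $a\ge1/2$, we find the exact maximum over all topic matrices and all data. For a document of $m$ words it has a closed form, lies within $K/(12a)$ of $\frac{K-1}{2}\log(1+\frac{m}{Ka})$, and is attained when the topics are indistinguishable. For $a<1/2$ we find its order in all regimes and its leading constant for long documents. For the mixed membership stochastic blockmodel on $n$ nodes and every $a\ge1/2$, the worst-case error of partially grouped variational inference has order $nK\log(1+\frac{n}{Ka})$, and we find the leading constant when $n/(Ka)\to\infty$. These results sharpen the theorems of Zhong, Mukherjee and Sen and remove their hypothesis on the prior. We also treat unknown topics, and prove a general bound involving only a covering number of the gradient of the Hamiltonian.
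\end{abstract}

\section{Introduction}

Variational inference replaces a posterior by the closest member of a tractable family \cite{BKM}. In mean-field variational inference (MFVI) this family consists of product distributions. The resulting Kullback--Leibler (KL) error is also the amount by which the optimized evidence lower bound underestimates the log evidence. Zhong, Mukherjee and Sen \cite{ZMS} bounded this error for models with categorical local variables, and obtained bounds that are uniform in the data in two examples.

\step{Latent Dirichlet allocation.} Suppose that there are $D$ documents, $n$ words and $K$ topics, and that the Dirichlet parameters are at most $C_0$. Then \cite[Theorem 1.1]{ZMS} bounds the error by $CDK\log(\frac{n}{DK}+2)$, where $C$ is an unspecified function of $C_0$. A lower bound of the same order is proved there when all parameters equal $1/2$. We remove the hypothesis on the prior and compute the worst case exactly for every symmetric prior with parameter at least $1/2$.

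\step{Mixed membership stochastic blockmodel.} Under the same hypothesis, \cite[Theorem 1.3]{ZMS} gives the bound $CnK\log(\frac nK+2)$ for $n$ nodes and $K$ groups. We obtain the optimal leading constant and the correct dependence on a strong prior.

\subsection{General setup}

Let $\theta=(\theta_j)$ be the global latent variables, $Z=(Z_i)$ the categorical local variables, and $X$ the data, which we assume to have positive probability. The errors of full and collapsed MFVI are
\[
\Delta:=\inf_P\KL\big(P\,\|\,\mathbb P(\theta,Z\mid X)\big),\qquad
\Dc:=\inf_Q\KL\big(Q\,\|\,\mathbb P(Z\mid X)\big),
\]
where $P$ and $Q$ range over product distributions. Data processing gives $\Dc\le\Delta$, so every upper bound on $\Delta$ applies to both.

Throughout, $K\ge2$, and the constants in $\lesssim$, $\gtrsim$ and $\asymp$ are absolute. Our main quantity is
\begin{equation}\label{defE}
\cE(m,K,a):=\log\frac{\Gamma(Ka+m)}{K^m\,\Gamma(Ka)}-K\log\frac{\Gamma(a+m/K)}{\Gamma(a)} .
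\end{equation}
By Lemma \ref{digamma}, for all $a>0$,
\begin{equation}\label{sizeE}
0\le \cE(m,K,a)-\frac{K-1}{2}\log\Big(1+\frac m{Ka}\Big)\le\frac{mK}{12a(m+Ka)},
\qquad \cE(m,K,a)\le K\log\Big(1+\frac m{Ka}\Big).
\end{equation}
We also use two quantities that do not involve the prior:
\[
\cB(m,K):=\frac{K-1}{2}\log\Big(1+\frac mK\Big)+4K,\qquad \cC(m,K):=\log\binom{m+K-1}{m}.
\]

\subsection{Latent Dirichlet allocation (LDA)}

The parameters of LDA \cite{BNJ} are $\alpha\in(0,\infty)^K$ and a $K\times V$ stochastic matrix $\eta$. Document $d\in[D]$ has $n_d$ words, and $n=\sum_dn_d$. Independently for each document, one draws $\pi_d\sim\Dir(\alpha)$, then independent topics $Z_{d,i}$ with law $\pi_d$, and then each word $X_{d,i}$ from row $Z_{d,i}$ of $\eta$. The global variables are the $\pi_d$. Given $(n_d)$, $K$ and $\alpha$, let $W$ be the supremum of $\Delta$ over $V$, $\eta$ and $X$.

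\subsubsection{The worst-case error of MFVI}

\begin{theorem}\label{LDAexact}
If $\alpha_\ell\ge a>0$ for all $\ell$, then for every $V$, $\eta$ and $X$,
\[
\Delta\le\sum_{d=1}^D\cE(n_d,K,a).
\]
If $\alpha_1=\dots=\alpha_K=a\ge1/2$, equality holds whenever the rows of $\eta$ coincide. Thus $W=\sum_d\cE(n_d,K,a)$ for such priors. For them we also have $\Dc\ge\Delta-DK$.
\end{theorem}

The bound diverges as $a\to0$. The next theorem covers sparse priors as well.

\begin{theorem}\label{LDAall}\leavevmode
\begin{itemize}
\item[(a)] For every $\alpha\in(0,\infty)^K$ we have $W\le\sum_d\cB(n_d,K)\le D\,\cB(n/D,K)$.
\item[(b)] If $\alpha_\ell\le b$ for all $\ell$, then $W\ge\frac{K-1}{2}\sum_d\log(1+n_d/K)-C_bDK$, where $C_b$ depends only on $b$. The same holds for the supremum of $\Dc$.
\item[(c)] If $\alpha_1=\dots=\alpha_K=a>0$ and all $n_d\ge3$, then
\[
W\asymp\sum_{d=1}^D\min\{\cE(n_d,K,a),\,\cC(n_d,K)\}.
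\]
\end{itemize}
\end{theorem}

\begin{remark}
For symmetric priors and documents of a common length at least $3$, part (c) shows that $W=o(n)$ if and only if $\min\{DK/n,1/a\}\to0$. For bounded $a$ this is the condition $DK=o(n)$ of \cite{ZMS}.
\end{remark}

\subsubsection{Unknown topics}

\begin{theorem}\label{smoothed}
Give the rows of $\eta$ independent Dirichlet priors with arbitrary positive parameters, and include them among the global variables. Then, for every $\alpha$ and $X$,
\[
\Delta\le D\,\cB(n/D,K)+V\,\cB(n/V,K).
\]
In particular, $\Delta=o(n)$ if $DK+KV=o(n)$.
\end{theorem}

The same condition was predicted in \cite[Section 1.5]{ZMS} for the Gaussian-noise topic model of \cite{GJM}. We do not treat that model here.

\subsection{Mixed membership stochastic blockmodel (MMSB)}

The parameters of the MMSB \cite{ABFX} are $\alpha\in(0,\infty)^K$ and $B\in[0,1]^{K\times K}$. The $n\ge2$ nodes carry independent vectors $\pi_i\sim\Dir(\alpha)$. For each ordered pair $e=(i,j)$ with $i\ne j$, one draws $Z_e=(\ell,\ell')$ from $\pi_i\otimes\pi_j$, and then $X_e\sim\mathrm{Bernoulli}(B_{\ell\ell'})$. As in \cite{ZMS}, we use partially grouped variational inference, in which each $Z_e\in[K]^2$ is one local variable.

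\begin{theorem}\label{MMSB}
Let $m=2n-2$ and $a=\min_\ell\alpha_\ell$. For every $B$ and $X$:
\begin{itemize}
\item[(a)] $\Delta\le n\,\cE(m,K,a)+9nK$;
\item[(b)] if $a\ge1/2$, then $\Delta\lesssim n^2/a$;
\item[(c)] $\Delta\le n\,\cB(m,K)$;
\item[(d)] if $\alpha_1=\dots=\alpha_K\ge1/2$ and the entries of $B$ coincide, then $\Delta=n\,\cE(m,K,a)$ and $\Dc\ge\Delta-nK$.
\end{itemize}
Consequently, for symmetric priors with $a\ge1/2$ and all $n,K\ge2$,
\[
\sup_{B,X}\Delta\asymp nK\log\Big(1+\frac n{Ka}\Big),
\]
and this supremum is $(1+o(1))\frac{n(K-1)}2\log\frac n{Ka}$ when $n/(Ka)\to\infty$.
\end{theorem}

The authors of \cite{ZMS} expected their lower bounds to extend to all $\alpha$ bounded away from $0$ and $\infty$. The following result confirms this in both models. Write $\alpha_0=\sum_\ell\alpha_\ell$.

\begin{proposition}\label{flat}
Let $a=\min_\ell\alpha_\ell$ and
\[
L(m):=(K-1)\min\{a,\tfrac12\}\log\Big(1+\frac m{\alpha_0}\Big)-\Big(2+\frac1{4a}\Big)K .
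\]
In LDA, $\Dc\ge\sum_dL(n_d)$ if the rows of $\eta$ coincide. In the MMSB, $\Dc\ge nL(2n-2)$ if the entries of $B$ coincide.
\end{proposition}

\subsection{Contributions}

Theorem \ref{LDAexact} replaces an order-of-magnitude estimate by an identity that holds at every sample size. Theorems \ref{LDAall} and \ref{MMSB} show that no hypothesis on the prior is needed. They also show that a strong prior makes the normalized error small however large $K$ is. For general models, Theorem \ref{gradient} removes the smoothness term from \cite[Theorem 2.1]{ZMS}. In the categorical setting it also removes the convex hull from Augeri's bound \cite[Theorem 1.1]{Aug20}.

\subsection{Related work}

The closest work is \cite{ZMS}, which builds on nonlinear large deviations \cite{CD,Yan}. Mean-field bounds without second-order smoothness are due to Eldan \cite{Eld18}, Austin \cite{Aus} and Augeri \cite{Aug20,Aug21}. The sum in Theorem \ref{gradient}, taken over the convex hull of the gradients, already appears in Augeri's arguments. Theorem \ref{tangent} is an elementary relative of the covering by convex sets used by Cook and Dembo \cite{CoD}.

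Asymptotic expansions of the variational free energy are known for regular models \cite{ZY}, for mixtures \cite{WY,PLH} and for LDA \cite{NSSWK}. The last three papers find thresholds in the Dirichlet parameter. These works assume a data-generating distribution, whereas our bounds are non-asymptotic and uniform in the data.

We use two further known ingredients. The case $\lambda=1$ of Lemma \ref{dirichlet}(b) is the dual form of a bound of Perrault et al.\ \cite{Per} on the Dirichlet cumulant generating function; we include a short proof. Conditioning on randomly chosen variables to reduce correlations, known as pinning, comes from \cite{Mon,RT}. It was applied to mean-field bounds in \cite{JKR}; see also \cite{Eld20}.

\subsection{Organization}

Section \ref{general} states the general results, which are proved in Appendix \ref{appgen}. Section \ref{ldaproof} proves the upper bounds for LDA, and Section \ref{discussion} lists what remains open. Appendix \ref{appmmsb} proves the upper bounds for the MMSB. Appendix \ref{applower} contains all lower bounds and equality cases, and Appendix \ref{appaux} contains two auxiliary lemmas.

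\section{Main results for general latent variable models}\label{general}

\subsection{Main results}

Let $\mu=\bigotimes_i\mu_i$ be a probability measure on $\prod_i[K_i]$. Let $\cY$ be the set of arrays $y=(y_{i\ell})$ whose $i$th row is a probability vector on the support of $\mu_i$. We identify each $z$ in the support of $\mu$ with the corresponding vertex of $\cY$. Write $Q_y$ for the product measure with marginals $y$, and $I(y):=\KL(Q_y\|\mu)$. For a continuously differentiable function $F$ on $\prod_i[0,1]^{K_i}$, set
\[
S:=\sum_ze^{F(z)}\mu(z),\qquad M:=\max_{y\in\cY}\{F(y)-I(y)\}.
\]

In all our examples the posterior is proportional to $\mu(z)\prod_je^{r_j(\theta_j,z)}\nu_j(d\theta_j)$, with each $r_j$ affine in $z$. Take $F(y)=\sum_j\log\int e^{r_j(\theta_j,y)}d\nu_j$, which is convex. Optimizing over the global factors by the Gibbs variational principle, as in the proof of \cite[Theorem 2.2]{ZMS}, gives
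\begin{equation}\label{gap}
\Delta=\log S-M,\qquad\text{while}\qquad \Dc=\log S-\max_{y\in\cY}\{\E_{Q_y}F(Z)-I(y)\}.
\end{equation}

The first theorem applies to any $F$. Let $\mu^\xi$ be the product measure proportional to $e^{\langle\xi,z\rangle}\mu(z)$.

\begin{theorem}\label{gradient}
Let $\mathcal D$ be a finite set such that every $y\in\cY$ admits $d\in\mathcal D$ with $\sum_i\max_\ell|\partial_{i\ell}F(y)-d_{i\ell}|\le\epsilon$. Then
\[
\log S-M\le\log\sum_z\max_{y\in\cY}\mu^{\nabla F(y)}(z)\le2\epsilon+\log|\mathcal D|.
\]
\end{theorem}

\begin{remark}[Comparison with \cite{ZMS}]
Their complexity term $E_2(\epsilon)=2\epsilon+\log|\mathcal D(\epsilon)|$ uses a net for the averages of $\partial_{i\ell}F$ as row $i$ moves from $0$ to the $\ell$th unit vector. Such an average is within $2c_i$ of $\partial_{i\ell}F(y)$, where $c_i=\max_{\ell,\ell'}\|\partial_{i\ell}\partial_{i\ell'}F\|_\infty$. Moreover $\Dc\le\log S-M+2\sum_ic_i$ by \cite[Lemma 2.1]{ZMS}. Hence $\Dc\le E_2(\epsilon)+6\sum_ic_i$. This is \cite[Theorem 2.1(b)]{ZMS} with the smoothness term deleted and the constant $2$ replaced by $6$. For the multilinear extension of the Hamiltonian, all $c_i$ vanish.
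\end{remark}

\begin{remark}[Covering the gradients at the vertices is not enough]
Austin \cite{Aus} covers only the discrete gradients at the vertices. Under that hypothesis no bound $\Dc\lesssim\epsilon+\log|\mathcal D|$ is possible. Let $h$ be the indicator that four bits form a monotone sequence, a function due to Ambainis \cite{Amb}. Both level sets of $h$ are induced $8$-cycles of the cube. Let $h_k$ be its $k$-fold composition, a balanced function of $4^k$ bits. By induction, any subcube on which $h_k$ is constant has codimension at least $3^k$. At each point the sensitive coordinates are the $2^k$ leaves of a binary subtree, so there are at most $12^{2^k}$ discrete gradients. For the measure proportional to $e^{\beta h_k}$, we may therefore take $\epsilon=0$ and $\log|\mathcal D|\le2^k\log12$. Yet compactness gives $\liminf_{\beta\to\infty}\Dc\ge(3^k-1)\log2$.
\end{remark}

For convex $F$ it is more convenient to cover by tangent planes.

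\begin{theorem}\label{tangent}
Let $\mathcal T$ be a finite family of affine functions lying below $F$ on $\cY$. If $F(z)\le\delta+\max_{T\in\mathcal T}T(z)$ at every vertex $z$, then $\log S-M\le\delta+\log|\mathcal T|$.
\end{theorem}

The exact bound uses more structure. A \emph{Dirichlet model} has $p$ nodes and a family of sites. Each site $e$ consists of one node or of an ordered pair of distinct nodes, and every node lies in exactly $m$ sites. The variable $Z_e$ gives a label in $[K]$ to each node of $e$. Let $N_i(z)$ be the vector of label counts at node $i$, extended linearly to $\cY$. The posterior is proportional to $\mu(z)\prod_i\pi_i^{N_i(z)}\Dir(\alpha)(d\pi_i)$, where $\pi^u=\prod_\ell\pi_\ell^{u_\ell}$. Thus $F(y)=\sum_iF_\alpha(N_i(y))$, where
\[
F_\alpha(u):=\log\E_{\Dir(\alpha)}\pi^u=\sum_\ell\log\frac{\Gamma(\alpha_\ell+u_\ell)}{\Gamma(\alpha_\ell)}-\log\frac{\Gamma(\alpha_0+\sum_\ell u_\ell)}{\Gamma(\alpha_0)}.
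\]
We write $F_a$ when all $\alpha_\ell=a$. One LDA document has $p=1$, $m=n_d$ and $\mu_i(\ell)\propto\eta_{\ell,X_{d,i}}$. The MMSB has $p=n$, $m=2n-2$ and $\mu_e(\ell,\ell')\propto B_{\ell\ell'}^{X_e}(1-B_{\ell\ell'})^{1-X_e}$. Let $\MI$ denote mutual information, and set
\[
\nu_a:=\Dir(a,\dots,a),\qquad R(x):=-a\sum_\ell\log(Kx_\ell).
\]

\begin{proposition}\label{master}
Consider a Dirichlet model with all $\alpha_\ell\ge a>0$. Draw $Z$ from the collapsed posterior and, given $Z$, draw independent $\pi_i\sim\Dir(a+N_i(Z))$. Let $P_\pi$ be the law of $(\pi_i)$. For any set $A$ of nodes,
\[
\Delta\le p\,\cE(m,K,a)+\sum_i\E R\big(\E[\pi_i\mid\pi_A]\big)-\KL(P_\pi\|\nu_a^{\otimes p})+\sum_{e=(i,j)}\MI(\pi_i;\pi_j\mid\pi_A),
\]
where the last sum runs over the sites with two nodes.
\end{proposition}

\subsection{Overview of the proof strategy}

Theorem \ref{gradient} follows by interpolating between $M$ and $F(z)$ with a formula of Hopf--Lax type. The derivative of the interpolation is the log-likelihood ratio of a tilt of $\mu$ by a gradient of $F$.

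For LDA the last sum in Proposition \ref{master} is empty, and the two middle terms have a nonpositive total. For the MMSB we must control the mutual informations. Pinning alone does not suffice, because the entropy of a node may be large. However, a node of large entropy has a large Jensen gap $\E R(\pi_i)-\E R(\E[\pi_i\mid\pi_A])$, which improves the bound. Averaging over the size of $A$ balances these effects at a cost of $9K$ per node. To remove the dependence on $K$, we use a similar argument in which edges are revealed one at a time.

\section{Variational inference for latent Dirichlet allocation}\label{ldaproof}

\subsection{Overview}

When $\eta$ is fixed, the posterior factorizes over documents, so $\Delta$ and $\Dc$ are additive. It is therefore enough to consider one document of $m$ words. Step 1 proves the bound in Theorem \ref{LDAexact}. Steps 2 and 3 prove the bounds that do not involve the prior.

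\subsection{Proofs of the upper bounds}

\step{Step 1: The exact bound.} Apply Proposition \ref{master} with $p=1$ and $A=\emptyset$, and then Lemma \ref{dirichlet}(b) with $\lambda=1$:
\[
\Delta\le\cE(m,K,a)+R(\E\pi)-\KL(P_\pi\|\nu_a)\le\cE(m,K,a).
\]

\step{Step 2: Tangent planes on a square-root grid.}

\begin{lemma}\label{grid}
Let $F(y)=H(N_1(y),\dots,N_p(y))$, where each $N_j$ is linear and maps the vertices to vectors in $\mathbb Z_{\ge0}^K$ with sum $m_j$. Suppose that $H$ is smooth and convex on $[0,\infty)^{pK}$, and that $\sum_{j,\ell}\log\Gamma(\alpha_{j\ell}+u_{j\ell})-H(u)$ is convex for some $\alpha_{j\ell}>0$. Then $\log S-M\le\sum_j\cB(m_j,K)$.
\end{lemma}

\begin{proof}
Given a vertex, put $s_{j\ell}=\lfloor\sqrt{N_{j\ell}}\rfloor$ and take the tangent plane of $H$ at $(s_{j\ell}^2+s_{j\ell})_{j,\ell}$. Its error at $N$ is at most the sum of the corresponding errors for the functions $\log\Gamma(\alpha_{j\ell}+\cdot)$. A coordinate with $s=0$ contributes nothing. If $s\ge1$, then $|N-s^2-s|\le s$, and the second derivative is at most $2/s^2$ on $[s^2,\infty)$ by Lemma \ref{digamma}. Each coordinate thus contributes at most $1$, so we may take $\delta=pK$ in Theorem \ref{tangent}.

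It remains to count the vectors $s$ in one block with sum $m$. Choose the index $\ell_*$ of a largest count, in $K$ ways. By Cauchy--Schwarz, the other coordinates of $s$ have sum at most $r=\lfloor\sqrt{(K-1)m}\rfloor$. The number of possibilities for them is at most
\[
\binom{r+K-1}{K-1}\le\big(e(1+\sqrt{2m/K})\big)^{K-1}\le\big(3e^2(1+m/K)\big)^{(K-1)/2}.
\]
Once they are fixed, $N_{\ell_*}$ lies in an interval of length $2\sum_{\ell\ne\ell_*}s_\ell$, and $\sqrt{N_{\ell_*}}\ge\max_{\ell\ne\ell_*}s_\ell$. Hence $\sqrt{N_{\ell_*}}$ lies in an interval of length at most $K-1$, and $s_{\ell_*}$ takes at most $K$ values. The lemma follows because $K+2\log K+\frac{K-1}2\log(3e^2)\le4K$.
\end{proof}

\step{Step 3: Conclusion.} The function $F_\alpha$ is convex, and it equals $\sum_\ell\log\Gamma(\alpha_\ell+u_\ell)$ minus a convex function. Lemma \ref{grid} and the concavity of $\cB(\cdot,K)$ give Theorem \ref{LDAall}(a). Taking one tangent plane for each count vector in Theorem \ref{tangent} gives $\Delta\le\cC(m,K)$. Together with Step 1, this is the upper bound in Theorem \ref{LDAall}(c).

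For Theorem \ref{smoothed}, let $N'_{r\ell}$ count the occurrences of word $r$ that are assigned to topic $\ell$. Then \eqref{gap} holds with $\mu$ uniform and
\[
H=\sum_dF_\alpha(N_d)+\sum_\ell\log\E\prod_r\eta_{\ell r}^{N'_{r\ell}}.
\]
Each term of the second sum has the same form as $F_\alpha$. For each $r$, the sum $\sum_\ell N'_{r\ell}$ is fixed by the data. We apply Lemma \ref{grid} with $D+V$ blocks and use concavity again. \qed

\section{Discussion}\label{discussion}

For symmetric priors with $a\ge1/2$, uninformative data are exactly the worst case for LDA, and they are the worst case up to a constant factor for the MMSB. Three questions remain open. For LDA with $a<1/2$, we know $W$ up to an additive $O(DK)$ and up to a constant factor, but not exactly. For the MMSB with $a<1/2$, the leading terms of our lower and upper bounds differ by a factor $2a$. Finally, we determine the worst case of collapsed inference only up to $O(K)$ per document or node.

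\appendix

\section{Proofs of the general results}\label{appgen}

We repeatedly use the Donsker--Varadhan inequality $\E_qf\le\KL(q\|\nu)+\log\E_\nu e^f$. We also use its equality case
\begin{equation}\label{affine}
\log\sum_ze^{T(z)}\mu(z)=\max_{y\in\cY}\{T(y)-I(y)\}\qquad\text{for affine }T.
\end{equation}

\subsection{Proof of Theorem \ref{gradient}}

Fix a vertex $z$ and define
\[
\Phi(t):=\max_{y\in\cY}\big\{F(tz+(1-t)y)-(1-t)I(y)\big\},\qquad 0\le t\le1.
\]
Then $\Phi(0)=M$ and $\Phi(1)=F(z)$. Since $\nabla F$ and $I$ are bounded on $\cY$, the function $\Phi$ is Lipschitz.

For $t<1$, let $y_t$ be a maximizer and let $\xi_t=\nabla F(tz+(1-t)y_t)$. Compare $y_t$ with $y_t+s(y-y_t)$, use the convexity of $I$, and let $s\downarrow0$. This gives $\langle\xi_t,y-y_t\rangle\le I(y)-I(y_t)$ for all $y\in\cY$. Thus $y_t$ attains the maximum in \eqref{affine} for $T=\langle\xi_t,\cdot\rangle$.

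At a point $t\in(0,1)$ where $\Phi$ is differentiable, its derivative equals that of the objective with $y_t$ held fixed. Hence
\[
\Phi'(t)=\langle\xi_t,z-y_t\rangle+I(y_t)=\log\frac{\mu^{\xi_t}(z)}{\mu(z)}.
\]
Integrating gives $e^{F(z)-M}\mu(z)\le\max_y\mu^{\nabla F(y)}(z)$, and summing over $z$ proves the first inequality. If $\sum_i\max_\ell|\xi_{i\ell}-d_{i\ell}|\le\epsilon$, then $\mu^\xi\le e^{2\epsilon}\mu^d$. This proves the second. \qed

\subsection{Proof of Theorem \ref{tangent}}

By \eqref{affine}, $S\le e^\delta\sum_{T\in\mathcal T}\sum_ze^{T(z)}\mu(z)\le e^{\delta+M}|\mathcal T|$. \qed

\subsection{Proof of Proposition \ref{master}}

Put $G=F_a-F_\alpha$. Since $(\log\Gamma)''$ is decreasing, $G$ is convex on $\{u\ge0:\sum_\ell u_\ell=m\}$. The law $P$ of $(\pi,Z)$ has the bounded density $S^{-1}\prod_i\pi_i^{N_i}e^{-G(N_i)}$ with respect to $\nu_a^{\otimes p}\otimes\mu$. In particular, all terms below are finite, and
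\begin{equation}\label{a1}
\log S=\sum_i\E\big[\langle N_i,\log\pi_i\rangle-G(N_i)\big]-\KL(P\|\nu_a^{\otimes p}\otimes\mu).
\end{equation}
Let $y_e$ be the law of $Z_e$ given $\pi_A$. Put $x_i=\E[\pi_i\mid\pi_A]$ and $u_i=N_i(y)=\E[N_i\mid\pi_A]$. Since $\mu$ is a product measure, the chain rule gives
\begin{align}
\KL(P\|\nu_a^{\otimes p}\otimes\mu)&\ge\KL(P_\pi\|\nu_a^{\otimes p})+\sum_e\E\,\KL(P_{Z_e\mid\pi}\|\mu_e)\notag\\
&=\KL(P_\pi\|\nu_a^{\otimes p})+\E I(y)+\sum_e\MI(Z_e;\pi\mid\pi_A).\label{a2}
\end{align}

Consider a site $e=(i,j)$ and write $Z_e=(\ell,\ell')$. Given $\pi_A$, the ratio $\pi_{i\ell}\pi_{j\ell'}/(x_{i\ell}x_{j\ell'})$ has mean one under the product of the conditional laws of $Z_e$, $\pi_i$ and $\pi_j$. By the Donsker--Varadhan inequality,
\[
\E\log\frac{\pi_{i\ell}\pi_{j\ell'}}{x_{i\ell}x_{j\ell'}}\le\MI(Z_e;\pi\mid\pi_A)+\MI(\pi_i;\pi_j\mid\pi_A).
\]
For a site with one node, the analogous bound holds without the last term. The left sides add up to $\sum_i\E[\langle N_i,\log\pi_i\rangle-\langle u_i,\log x_i\rangle]$. Combining this with \eqref{a1}, \eqref{a2} and $\E G(N_i)\ge\E G(u_i)$, we get
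\[
\log S\le\E\Big[\sum_i\big(\langle u_i,\log x_i\rangle-G(u_i)\big)-I(y)\Big]-\KL(P_\pi\|\nu_a^{\otimes p})+\sum_{e=(i,j)}\MI(\pi_i;\pi_j\mid\pi_A).
\]
By Lemma \ref{dirichlet}(a), $\langle u_i,\log x_i\rangle-G(u_i)\le F_\alpha(u_i)+R(x_i)+\cE(m,K,a)$. The result follows from $\sum_iF_\alpha(u_i)-I(y)\le M$ and \eqref{gap}. \qed

\section{Variational inference for the MMSB: Proof of Theorem \ref{MMSB}}\label{appmmsb}

Part (c) is Lemma \ref{grid} with $n$ blocks, and part (d) is proved in Appendix \ref{applower}. The last assertion of the theorem follows from \eqref{sizeE} and (d), using (a) when $Ka\le n$ and (b) otherwise.

\subsection{Proof of part (a)}

\step{Step 1: Pinning nodes.} Use the variables $\pi_i$ of Proposition \ref{master}. Let $\sigma$ be an independent uniform ordering of the nodes, and let $A_t=\{\sigma_1,\dots,\sigma_t\}$. For $0\le t<n$, let $q_t$ be the law of $\pi_{\sigma_{t+1}}$ given $\sigma$ and $\pi_{A_t}$, and let $\bar q_t$ be its mean. Define
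\[
\bar r=\frac1n\sum_i\E R(\pi_i),\qquad h_t=\bar r-\E\,\KL(q_t\|\nu_a),\qquad v_t=\bar r-\E R(\bar q_t)\ge0,
\]
and put $h_n=0$. By the chain rule, $\KL(P_\pi\|\nu_a^{\otimes n})=n\bar r-\sum_sh_s$. Likewise, for $t\le n-2$, the average over $\sigma$ of $\MI(\pi_{\sigma_{t+1}};\pi_{\sigma_{t+2}}\mid\pi_{A_t})$ is $h_t-h_{t+1}$. Pairs that meet $A_t$ have zero conditional mutual information. Averaging Proposition \ref{master} with $A=A_t$ therefore gives
\begin{equation}\label{pin}
\Delta-n\cE(m,K,a)\le\sum_{s=0}^{n-1}h_s-(n-t)v_t+(n-t)(n-t-1)(h_t-h_{t+1}).
\end{equation}
Lemma \ref{dirichlet}(b), applied to $q_t$, gives
\begin{equation}\label{temper}
h_t\le\lambda v_t+K\log(1/\lambda),\qquad0<\lambda\le1.
\end{equation}

\step{Step 2: Averaging over $t$.} Average \eqref{pin} with the weights $w_t=\frac{2(t+1)}{n(n+1)}$, which sum to one. Summation by parts gives
\[
\Delta-n\cE(m,K,a)\le\sum_{t=0}^{n-1}\big(c_th_t-w_t(n-t)v_t\big),\qquad c_t=1+\frac{2(n-t)(n-3t-1)}{n(n+1)}.
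\]
We have $0<c_t\le3$, because $-(2n+1)^2/12\le(n-t)(n-3t-1)\le n^2$. Apply \eqref{temper} with $\lambda_t=w_t(n-t)/3\le1$. The coefficient of each $v_t$ is then nonpositive. Using $n!\ge(n/e)^n$ and $n\ge2$, we obtain
\[
\Delta-n\cE(m,K,a)\le3K\sum_t\log\frac1{\lambda_t}=3K\Big(n\log\frac{3n(n+1)}2-2\log n!\Big)\le9nK.
\]
This proves (a). \qed

\subsection{Proof of part (b)}

Put $T=2n(n-1)/a$. Call $c=(i,\ell)$ a \emph{cell}, and set $\alpha_c=\alpha_\ell$. Regard $Z_{(i,j)}=(\ell,\ell')$ as the pair of cells $((i,\ell),(j,\ell'))$. Then $N_c=\sum_e\mathbf 1\{c\in Z_e\}$ and $\sum_cN_c=aT$.

Adding a constant to $F$ does not change $\log S-M$, so we may take $F=\sum_c\log(\Gamma(\alpha_c+N_c)/\Gamma(\alpha_c))$. Let $\gamma=\bigotimes_c\mathrm{Gamma}(\alpha_c,1)$, and let $(g,Z)$ have law $S^{-1}\mu(z)\prod_cg_c^{N_c(z)}\gamma(dg)$. Given $Z$, the $g_c$ are independent $\mathrm{Gamma}(\hat g_c,1)$ variables, where $\hat g_c=\alpha_c+N_c$. Given $g$, the $Z_e$ are independent with laws
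\[
y_e^g(c,c')=\frac{\mu_e(c,c')g_cg_{c'}}{L_e(g)},\qquad L_e(g)=\sum_{c,c'}\mu_e(c,c')g_cg_{c'}.
\]
Let $J=\MI(g;Z)$, which is finite. We will show that $\Delta\le T+J$ and that $J\lesssim T$.

Reveal each $Z_e$ at an independent exponential time of rate one, and let $A_t$ be the set of edges revealed by time $t$. For any set function $\phi$,
\begin{equation}\label{generator}
\frac d{dt}\E\phi(A_t)=\sum_e\E[\phi(A_t\cup\{e\})-\phi(A_t)].
\end{equation}
Write $\E_t$ and $\Cov_t$ for conditioning on $\mathcal F_t=\sigma(A_t,Z_{A_t})$. Put $x=\E_t\hat g$, and note that $x_c,\hat g_c\ge a$. With $d(u,v)=u\log(u/v)-u+v$ and $\delta(s)=s-1-\log s$, define
\begin{align*}
\mathsf U_t&=\frac1a\sum_c\E(\hat g_c-x_c)^2,&\mathsf D_t&=\sum_c\E\,d(\hat g_c,x_c),\\
\mathsf V_t&=\sum_c\alpha_c\E\,\delta(\hat g_c/x_c),&\mathsf H_t&=\sum_c\E\big[(\hat g_c-x_c)\log(\hat g_c/x_c)\big].
\end{align*}
Given $Z$, the estimator $(1-e^{-t})^{-1}\sum_{e\in A_t}\mathbf 1\{c\in Z_e\}$ has mean $N_c$ and variance $N_c/(e^t-1)$. Conditional expectation minimizes squared error, and $d(u,v)\le(u-v)^2/v$. Hence
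\begin{equation}\label{sampling}
\mathsf D_t\le\mathsf U_t\le\frac T{e^t-1}\le\frac Tt.
\end{equation}

\step{Step 1: A variational inequality.} Let $\bar R(v)=\sum_c\alpha_c\delta(v_c/\alpha_c)$. For $u=N(y)$ and any positive vector $v$,
\[
\langle u,\log v\rangle-\bar R(v)\le\sum_c\int_0^{u_c}\log(\alpha_c+s)\,ds\le F(y)+T.
\]
The first inequality holds because the left side is largest at $v=\alpha+u$. The second uses $\log s-\psi(s)\le1/s$, where $\psi=(\log\Gamma)'$. By \eqref{affine}, it follows that
\begin{equation}\label{map}
\sum_e\log L_e(v)-\bar R(v)\le M+T.
\end{equation}

The law $P_g$ of $g$ has density $S^{-1}\prod_eL_e(g)$ with respect to $\gamma$. Also $\KL(P_{g\mid Z}\|\gamma)\ge\bar R(\hat g)$, by the Donsker--Varadhan inequality with linear test functions. Therefore
\begin{equation}\label{logS}
\log S=\sum_e\E\log L_e(g)-\KL(P_g\|\gamma)\le\sum_e\E\log\E_tL_e(g)-\E\bar R(\hat g)+J.
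\end{equation}

For cells $c,c'$ at distinct nodes $i,j$, put $w_{cc'}=y^x_{(i,j)}(c,c')$. Put $w_{cc'}=0$ for cells at the same node. Then $0\le w_{cc'}\le1$ and $\sum_{c,c'}w_{cc'}=aT/2$. For $c\ne c'$ we have $\E_t[g_cg_{c'}]=x_cx_{c'}+\Cov_t(N_c,N_{c'})$. The inequality $\log(1+s)\le s$ thus gives
\[
\sum_e\E\log\frac{\E_tL_e(g)}{L_e(x)}\le\mathsf X_t:=\E\sum_{c,c'}w_{cc'}\frac{\Cov_t(N_c,N_{c'})}{x_cx_{c'}}.
\]
Since $\E\bar R(\hat g)=\E\bar R(x)+\mathsf V_t$, inequalities \eqref{map} and \eqref{logS} yield
\begin{equation}\label{variational}
0\le\Delta\le T+J+\mathsf X_t-\mathsf V_t.
\end{equation}
Letting $t\to\infty$ gives $\Delta\le T+J$.

\step{Step 2: Bounding $\mathsf X_t$ and $\mathsf V_t$.} Put $x^e=\E[\hat g\mid\mathcal F_t,Z_e]$ and $\vartheta_{ce}=\sum_{c'\in Z_e}w_{cc'}/x_{c'}$. Then $0\le\vartheta_{ce}\le2/a\le4$. Expanding $N_{c'}$ as a sum over edges gives
\[
\mathsf X_t=\sum_{c,e}\E\big[(x^e_c-x_c)\vartheta_{ce}/x_c\big].
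\]
For $0\le r\le4$, Young's inequality gives $(u-v)r\le d(u,v)+v(e^r-1-r)\le d(u,v)+4vr^2$. Taking $r=a\vartheta_{ce}/x_c$, we get
\[
(x^e_c-x_c)\vartheta_{ce}/x_c\le a^{-1}d(x_c^e,x_c)+4\vartheta_{ce}^2.
\]
By \eqref{generator}, $\sum_{c,e}\E\,d(x_c^e,x_c)=-\mathsf D_t'$. Moreover,
\[
\sum_{c,e}\E_t\vartheta_{ce}^2\le2\sum_{c,c'}w_{cc'}^2\frac{\E_tN_{c'}}{x_{c'}^2}\le\frac2a\sum_{c,c'}w_{cc'}=T.
\]
Thus $\mathsf X_t\le4T-\mathsf D_t'/a$, and \eqref{variational} gives $\mathsf V_t\le J+5T-\mathsf D_t'/a$. The function $\mathsf V_t$ is nonincreasing, because $x$ is a martingale and $\bar R$ is convex. Averaging over $[t/2,t]$ and using \eqref{sampling}, we obtain
\begin{equation}\label{Vbound}
\mathsf V_t\le J+5T+\frac{4T}{at^2}.
\end{equation}

\step{Step 3: Bounding $J$ by $\mathsf H_t$.} By \eqref{generator}, $J=\int_0^\infty\sum_e\MI(g;Z_e\mid\mathcal F_t)\,dt$. Condition on $\mathcal F_t$, and let $g'$ be a conditionally independent copy of $g$. For $e\notin A_t$, convexity bounds the conditional mutual information of $g$ and $Z_e$ by
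\[
\E_t\,\KL(y_e^g\|y_e^{g'})=\sum_c\Cov_t\big(\mathbf 1\{c\in Z_e\},\log g_c\big).
\]
Here the terms $\log L_e(g)$ and $\log L_e(g')$ cancel. For $e\in A_t$, the mutual information and the covariances vanish. Next, $\E[\log g_c\mid Z]=\psi(\hat g_c)$, and $0<\psi'(s)\le3/s$ for $s\ge1/2$. Summing over $e$ gives
\begin{equation}\label{Jbound}
J\le\int_0^\infty\sum_c\E\big[(\hat g_c-x_c)(\psi(\hat g_c)-\psi(x_c))\big]\,dt\le3\int_0^\infty\mathsf H_t\,dt.
\end{equation}

\step{Step 4: Conclusion.} Let $\rho=|\log(\hat g_c/x_c)|$. Then
\[
\frac{|\hat g_c-x_c|}a\ge e^\rho-1\ge\rho e^{\rho/2}\ge\rho^2,\qquad
\delta(\hat g_c/x_c)\ge\int_0^\rho(\rho-s)e^{-s}ds\ge\frac{\rho^2}2e^{-\rho/3},
\]
where the last step is Jensen's inequality. In particular, $\rho^3\le2\delta(\hat g_c/x_c)|\hat g_c-x_c|/a$. We also have $\sum_c\E|\hat g_c-x_c|\le2aT$. The Cauchy--Schwarz and H\"older inequalities now give, respectively,
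\[
\mathsf H_t\le(2aT\,\mathsf U_t)^{1/2}\qquad\text{and}\qquad\mathsf H_t\le(2\mathsf V_t)^{1/3}\mathsf U_t^{2/3}.
\]
Use the first bound for $t\le1/a$ and the second for $t>1/a$. By \eqref{sampling}, \eqref{Vbound} and \eqref{Jbound},
\[
J\lesssim T\int_0^{1/a}\sqrt{a/t}\,dt+(J+T)^{1/3}T^{2/3}\int_0^\infty\frac{dt}{(e^t-1)^{2/3}}+\frac T{a^{1/3}}\int_{1/a}^\infty\frac{dt}{t^{4/3}}\lesssim T+J^{1/3}T^{2/3}.
\]
Since $J$ is finite, $J\lesssim T$. \qed

\section{Lower bounds for LDA and the MMSB}\label{applower}

Any probability vectors $\mu_{d,i}$ can be realized in LDA. To do so, give each position its own word $r$, set $\eta_{\ell r}=\mu_{d,i}(\ell)/n$, and put the remaining mass of each row on an unused word. Hence $W$ is additive over documents, and we again consider one document of $m$ words.

If the entries of $B$ coincide, the MMSB reduces to this setting too. Indeed, $\mu$ is then uniform and $S$ factorizes over the nodes. The function $F$ depends only on the two marginals of each $y_e$, and for given marginals $I(y)$ is smallest when each $y_e$ is a product. So $\Delta$ is $n$ times its value for one document with uniform $\mu$ and $m=2n-2$.

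\step{Step 1: Identical words.} Suppose that $1/2\le\alpha_\ell\le b$ for all $\ell$. Let every $\mu_i$ equal the probability vector $\zeta$ with $\zeta_\ell\propto e^{-\psi(\alpha_\ell+m/K)}$. We claim that
\begin{equation}\label{identical}
\Delta\ge\cE(m,K,b),\qquad\text{with equality if all }\alpha_\ell=b.
\end{equation}
Write $u=N(y)$. By Jensen's inequality, $I(y)\ge\sum_\ell u_\ell\log(u_\ell/(m\zeta_\ell))$, with equality when the rows of $y$ coincide. Each function $s\mapsto\log\Gamma(\alpha_\ell+s)-s\log(s/(m\zeta_\ell))$ is concave, because $\psi'(s+1/2)\le1/s$. Its derivative at $m/K$ does not depend on $\ell$. Hence $M$ is attained when all rows of $y$ are uniform. With $u^*=(m/K,\dots,m/K)$, formula \eqref{gap} becomes
\[
\Delta=\log\E\exp\big(F_\alpha(N)-F_\alpha(u^*)-\langle\nabla F_\alpha(u^*),N-u^*\rangle\big),
\]
where $N$ is multinomial with $m$ trials and equal probabilities. Since $\psi'$ is decreasing, the exponent is nonincreasing in each $\alpha_\ell$. When all $\alpha_\ell=b$, the measure $\mu$ is uniform, $S=K^{-m}$ and $M=F_b(u^*)$. In that case $\Delta=\cE(m,K,b)$ by \eqref{defE}. This proves \eqref{identical}.

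\step{Step 2: The collapsed error.} Consider any Dirichlet model, and suppose that $s\psi'(\alpha_\ell+s)\le\kappa$ for all $s>0$ and all $\ell$. By Lemma \ref{digamma}, we may take $\kappa=1+1/(4a)$ with $a=\min_\ell\alpha_\ell$, or $\kappa=1$ if $a\ge1/2$. Under $Q_y$, each count $N=N_{i\ell}$ is a sum of independent Bernoulli variables. If its mean $u$ is positive, the convexity of $\kappa s\log s-\log\Gamma(\alpha_\ell+s)$ gives
\[
\E\log\Gamma(\alpha_\ell+N)-\log\Gamma(\alpha_\ell+u)\le\kappa\,\E[N\log(N/u)]\le\kappa\,\mathrm{Var}(N)/u\le\kappa.
\]
If $u=0$, the left side vanishes. By \eqref{gap},
\begin{equation}\label{collapsed}
\Dc\ge\Delta-\kappa pK.
\end{equation}
Together, \eqref{identical} and \eqref{collapsed} complete the proofs of Theorems \ref{LDAexact} and \ref{MMSB}(d).

\step{Step 3: Proof of Theorem \ref{LDAall}(b).} Suppose that all $\alpha_\ell\le b$, and let $2\le k\le K$ with $k<m$. For each $\ell\le k$, force one word to have topic $\ell$ by making its $\mu_i$ a point mass. Let the other words use only the first $k$ topics. Up to a constant in $F$, this is the model with $m-k$ words, $k$ topics and parameters $\alpha_\ell+1\in[1,b+1]$. Step 1 gives
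\begin{equation}\label{anchors}
W\ge\cE(m-k,k,b+1),
\end{equation}
and by Step 2 the collapsed error in this example is smaller by at most $k$. If $m\ge2K$, take $k=K$. By \eqref{sizeE}, the right side of \eqref{anchors} is then at least $\frac{K-1}2[\log(1+m/K)-\log(2b+2)]$. If $m<2K$, the asserted lower bound is nonpositive once $C_b\ge1$. \qed

\step{Step 4: The lower bound in Theorem \ref{LDAall}(c).} For $a\ge1/2$ this follows from \eqref{identical}, so let $a<1/2$. Take $k=\min\{K,\lfloor2m/3\rfloor\}$ and $b=1/2$ in \eqref{anchors}. If $K\le2m$, then $k\ge K/4$, and we get $W\gtrsim K\log(1+m/K)\gtrsim\cC(m,K)$, as required. If $K>2m$, we get $W\gtrsim m$.

For $K>2m$ we need a second example. Now put $k=\lfloor K/m\rfloor\ge2$, and let the $\mu_i$ be uniform on disjoint sets of $k$ topics. The problem splits over the words, so
\[
\frac\Delta m=\min_u\sum_{\ell=1}^k\big[u_\ell\log(ku_\ell)+\chi(u_\ell)\big],\qquad\chi(s)=s\log a-\log\frac{\Gamma(a+s)}{\Gamma(a)},
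\]
where $u$ ranges over probability vectors. For $s\in[0,1]$, log-convexity gives $\Gamma(a+1+s)\le(a+1)^s\Gamma(a+1)$. Therefore $\chi(s)\ge\log(1+s/a)-s\log(1+1/a)$. The right side is nonnegative and nondecreasing in $1/a$. With $\beta=\min\{1/a,\sqrt k\}>1$, it follows that
\[
\chi(s)\ge s\big(\beta\log2-\log(1+\beta)\big)\qquad\text{for }s\le k^{-1/2}.
\]
Fewer than $\sqrt k$ coordinates of $u$ exceed $k^{-1/2}$. If they carry at least half of the mass, data processing gives $\sum_\ell u_\ell\log(ku_\ell)\ge\frac14\log k-\log2$. Otherwise $\sum_\ell\chi(u_\ell)\ge\frac12(\beta\log2-\log(1+\beta))$. In both cases $\Delta+m\gtrsim m\min\{1/a,\log k\}$. Since also $W\gtrsim m$, we conclude that $W\gtrsim m\min\{1/a,\log k\}$. Finally, $\cE(m,K,a)\le m/a$ and $\cC(m,K)\lesssim m\log k$. \qed

\step{Step 5: Proof of Proposition \ref{flat}.} When $\mu$ is uniform, $S=K^{-m}$, and Jensen's inequality gives
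\[
\Delta=\min_u\Big\{\sum_\ell u_\ell\log(u_\ell/m)-F_\alpha(u)\Big\},
\]
the minimum being over $u\ge0$ with sum $m$. Fix a minimizer. Put $\rho=1+m/\alpha_0$, and define $s_\ell$ by $\alpha_\ell+u_\ell=\alpha_\ell s_\ell\rho$. Then $s_\ell\rho\ge1$ and $\sum_\ell\alpha_\ell(s_\ell-1)=0$. By Gibbs' inequality, replacing $u_\ell/m$ inside the logarithm by $(\alpha_\ell+u_\ell)/(\alpha_0+m)$ can only decrease the sum. With $\omega=\log-\psi$, this gives
\[
\Delta\ge\sum_\ell\Big[\alpha_\ell(s_\ell-1-\log s_\ell)+\int_{\alpha_\ell}^{\alpha_\ell s_\ell\rho}\omega\Big]-\int_{\alpha_0}^{\alpha_0\rho}\omega.
\]
Some index has $s_\ell\ge1$. Since $x\omega(x)$ is decreasing, its bracket is at least the last integral. Let $\tau=\min\{a,1/2\}$. As $\omega(x)\ge1/(2x)$, every other bracket is at least
\[
\tau\big[s_\ell-1-\log s_\ell+\log(s_\ell\rho)\big]\ge\tau(\log\rho-1).
\]
Thus $\Delta\ge(K-1)\tau(\log\rho-1)$, and \eqref{collapsed} finishes the proof in both models. \qed

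\section{Auxiliary lemmas}\label{appaux}

\begin{lemma}\label{digamma}
Let $\psi=(\log\Gamma)'$ and $\omega(x)=\log x-\psi(x)$. On $(0,\infty)$, the functions $\psi'$, $\omega$, $x\omega(x)$ and $\omega(x)-\frac1{2x}$ are positive and decreasing, and
\[
\psi'(x)\le\frac1x+\frac1{x^2},\qquad\psi'(x+\tfrac12)\le\frac1x,\qquad\omega(x)\le\min\Big\{\frac1x,\ \frac1{2x}+\frac1{12x^2}\Big\}.
\]
Moreover, \eqref{sizeE} holds and
\begin{equation}\label{integral}
\cE(m,K,a)=\int_0^m\big[\omega(a+t/K)-\omega(Ka+t)\big]\,dt.
\end{equation}
\end{lemma}

\begin{proof}
The claims about $\psi'$ follow from $\psi'(x)=\sum_{j\ge0}(x+j)^{-2}$ by comparison with telescoping sums. Binet's formula states that $\omega(x)=\int_0^\infty\varphi(t)e^{-xt}dt$, where $\varphi(t)=(1-e^{-t})^{-1}-t^{-1}$. The function $\varphi$ increases from $1/2$ to $1$ and satisfies $\varphi(t)\le1/2+t/12$. This gives the claims about $\omega$.

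Both sides of \eqref{integral} vanish at $m=0$ and have the same derivative in $m$. For the first part of \eqref{sizeE}, write $\omega(x)$ in \eqref{integral} as $1/(2x)$ plus a decreasing remainder lying in $(0,1/(12x^2)]$. For the second, drop the negative term and use $\omega(x)\le1/x$.
\end{proof}

\begin{lemma}\label{dirichlet}
Let $a>0$, and let $x$ be a probability vector with positive entries.
\begin{itemize}
\item[(a)] If $u\in[0,\infty)^K$ has sum $m$, then $\langle u,\log x\rangle\le F_a(u)+R(x)+\cE(m,K,a)$.
\item[(b)] If $q$ is a law on the simplex with mean $x$ and $\E_qR<\infty$, then for $0<\lambda\le1$,
\[
\KL(q\|\nu_a)\ge\lambda R(x)+(1-\lambda)\E_qR-K\log(1/\lambda).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $\langle u,\log x\rangle-R(x)$ is largest at $x=(u+a)/(m+Ka)$. Its value there, minus $F_a(u)$, is
\[
\sum_\ell\int_0^{u_\ell}\omega(a+t)\,dt-\int_0^m\omega(Ka+t)\,dt.
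\]
This is concave and symmetric in $u$, so it is largest when all $u_\ell=m/K$. By \eqref{integral}, its value there is $\cE(m,K,a)$.

(b) For $c\in(0,\infty)^K$, evaluate $\int\prod_\ell g_\ell^{a-1}e^{-\langle c,g\rangle}dg$ in the coordinates $g=r\pi$. This gives the classical identity $\E_{\nu_a}\langle c,\pi\rangle^{-Ka}=\prod_\ell c_\ell^{-a}$. Take $c_\ell=1/(Kx_\ell)$, so that $\langle c,x\rangle=1$. By the Donsker--Varadhan and Jensen inequalities,
\[
\KL(q\|\nu_a)\ge-Ka\,\E_q\log\langle c,\pi\rangle+a\sum_\ell\log c_\ell\ge R(x).
\]
This is the case $\lambda=1$. For general $\lambda$, put $\Psi(a)=\log(K^{Ka}\Gamma(a)^K/\Gamma(Ka))$. Comparing densities gives
\[
\KL(q\|\nu_a)=\KL(q\|\nu_{\lambda a})+(1-\lambda)\E_qR+\Psi(a)-\Psi(\lambda a).
\]
The first term on the right is at least $\lambda R(x)$, by the case just proved with $\lambda a$ in place of $a$. Finally, $\Psi'(s)=-K[\omega(s)-\omega(Ks)]\ge-K/s$, so $\Psi(a)-\Psi(\lambda a)\ge-K\log(1/\lambda)$.
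\end{proof}

\end{document}
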